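# Non-degeneracy of the energy spectrum for periodic XXZ spin chains of prime length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the periodic spin-½ XXZ chain of odd prime length $L$, with no flux, field or inhomogeneities, and prove that its sectors of non-zero momentum contain no hidden permanent degeneracies. For all but finitely many values of the anisotropy, including all transcendental values, a state of non-zero momentum is determined by its momentum and energy up to spin reversal. We deduce that, for transcendental anisotropy, all but a fraction $O(1/L)$ of the states lie in levels of multiplicity exactly four.

The proof is arithmetic. The boost operator is incompatible with periodic boundary conditions in characteristic zero, but it becomes compatible with them modulo $L$. We compute the Bethe algebra over an $L$-adic ring and use the boost to recover the transfer matrix modulo $L$ from the energy. Composite lengths and the sector of zero momentum are not covered.

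## Notations

| | |
|---|---|
| $L$, $M$ | length of the chain and number of down spins; from Section 4 on, $L=p$ is an odd prime |
| $V_M$, $V_M(\mathcal A)$ | span of the configurations with $M$ down spins, over $\mathbb C$ or over a ring $\mathcal A$ |
| $q$, $\gamma$ | $\Delta=(q+q^{-1})/2$ and $\gamma=q/(1-q^2)$ |
| $\kappa$ | auxiliary twist; the periodic chain has $\kappa=1$ |
| $U$, $H$, $B$ | shift operator, Hamiltonian, boost operator |
| $\mathbf T(x)$, $T(x)$ | transfer matrix and its eigenvalue; a dot denotes $x\,\partial_x$ |
| $m_s$, $N$, $P_s$ | number of strings of length $s$, total number of strings, vacancy numbers |
| $F$, $\mathcal I$ | algebraic closure of $\mathbb Q(\kappa)$, and integral closure of $\mathbb Z[\kappa^{\pm1}]$ in $F$ |
| $K$, $W$ | algebraic closure of $\overline{\mathbb F}_p((q))$, and its ring of Witt vectors |

## 1 Introduction

The Heisenberg chain and its anisotropic version have been studied by the Bethe Ansatz since [1]. The Ansatz expresses each energy through a solution of a system of algebraic equations. It does not tell us whether different solutions give different energies.

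In this article we study the Hamiltonian
$$
H=\frac12\sum_{j=1}^L\Big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)\Big),\qquad \sigma_{L+1}=\sigma_1 . \tag{1.1}
$$
It commutes with the magnetisation, the shift $U$, the reflection of the ring and spin reversal.

A degeneracy is called *permanent* if it is present for every $\Delta$. The basic question is whether there are permanent degeneracies which these symmetries do not explain. Integrability can produce them. They were found in the Hubbard ring by Heilmann and Lieb [2]. Yuzbashyan, Altshuler and Shastry [3] related the twofold ones at momenta $0$ and $\pi$ to conserved charges that are odd under reflection. For the XXZ chain, large degeneracies occur when $q$ is a root of unity [4, 5]. At generic $\Delta$ and at momenta other than $0$ and $\pi$, one expects the spectrum in each symmetry sector to be simple. This is the setting of numerical studies of level statistics such as [6]. To our knowledge, the expectation has not been proved for any infinite family of lengths.

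Two kinds of rigorous results come close. First, the *joint* spectrum of all conserved charges is known to be simple, modulo symmetry, for homogeneous rational chains [7, 8]. This says nothing about the single operator $H$. Second, there are results on $H$ at prime length which start from free fermions. Keating, Linden and Wells [9] proved simplicity for a generic member of the twelve-parameter family of translation-invariant nearest-neighbour Hamiltonians. Shiraishi and Tasaki [10] proved it for free fermions with a flux. Both arguments break the reflection symmetry, and they do not apply to (1.1), whose free-fermion point is degenerate.

> **Example.** Take $\Delta=0$, $M=5$ and a prime $L\ge 11$. The states with fermion momenta $\frac{2\pi}L\{1,2,-3,4,5\}$ and $\frac{2\pi}L\{-1,-2,3,4,5\}$ have the same energy and the same non-zero momentum.

We prove the expected statement for every odd prime $L$ and every magnetisation. Outside a finite set of algebraic values of $\Delta$, the only degeneracy within a sector of non-zero momentum is spin reversal (Theorem 5.3). We also compare different momenta and find that the generic number of distinct levels is $2^{L-2}(1+O(1/L))$ (Theorem 6.2).

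The main tool is the boost operator $B$ [11, 12]. On the infinite line, commutators with $B$ generate all higher charges from $H$. On a ring there is an error term proportional to $L$, which vanishes modulo $p=L$. We show that, over a suitable $p$-adic ring, the states fall into families of $p$, one for each momentum. The energy of a family is a polynomial $E(U)$. If two such polynomials agree at one primitive $p$-th root of unity, then modulo $p$ they agree to order $p-1$ at $U=1$. Each application of the boost costs one order, and $p-1$ applications are exactly enough to recover the transfer matrix.

To construct the families we need the eigenvalues of the transfer matrix to remain sufficiently distinct modulo $p$. We obtain this from the string centre equations at $q=0$ of Langlands and Saint-Aubin [13] and Kuniba and Nakanishi [14]. The lifting theorem of [14] requires that centres do not collide. We avoid collisions by a generic twist, which is removed afterwards. The technique of treating the Bethe algebra as a module over a ring of parameters and then specialising is used for rational chains in [7, 8]. Bethe equations in characteristic $p$ were considered for the Gaudin model in [15].

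Section 2 collects the algebraic tools. Section 3 labels all eigenvalues at generic twist, and Section 4 passes to zero twist and characteristic $p$. Section 5 proves non-degeneracy, Section 6 counts the levels, and Section 7 gives applications and lists what remains open.

## 2 Definitions and basic properties

In this section and the next, $L\ge3$ is arbitrary and $1\le M<L/2$.

### 2.1 Transfer matrix

Let $e$ act on $\mathbb C^2\otimes\mathbb C^2$ by zero on $\uparrow\uparrow$ and $\downarrow\downarrow$, and by
$$
\begin{pmatrix}-q&1\\1&-q^{-1}\end{pmatrix}
$$
on the span of $\uparrow\downarrow$ and $\downarrow\uparrow$. A ring has equally many bonds of these two types, so $H=\sum_je_{j,j+1}$. The six-vertex R-matrix is $R=\mathcal P\check R$, where $\mathcal P$ is the permutation and
$$
\check R(x)=1-q^2x+q(1-x)\,e .
$$
It satisfies the Yang–Baxter equation
$$
\check R_{j,j+1}(y)R_{0,j+1}(xy)R_{0j}(x)=R_{0,j+1}(x)R_{0j}(xy)\check R_{j,j+1}(y). \tag{2.1}
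$$
The transfer matrix is
$$
\mathbf T(x)=\operatorname{tr}_0\big[\operatorname{diag}(1,\kappa)_0\,R_{0L}(x)\cdots R_{01}(x)\big]=\sum_{i=0}^L\mathbf T_i\,x^i .
$$
The $\mathbf T_i$ commute, preserve $V_M$, and have entries in $\mathbb Z[q,\kappa]$. Both coefficients of $R(x)$ are triangular in the auxiliary space. Hence, on $V_M$,
$$
\mathbf T_0=q^M+\kappa q^{L-M},\qquad \mathbf T_L=(-q)^L(q^{L-M}+\kappa q^M). \tag{2.2}
$$
From $R(1)=(1-q^2)\mathcal P$ we obtain the usual formulae
$$
\mathbf T(1)=(1-q^2)^L\,U_\kappa,\qquad \mathbf T(1)^{-1}\dot{\mathbf T}(1)=-\gamma H_\kappa-\frac{Lq^2}{1-q^2}. \tag{2.3}
$$
Here $U_\kappa$ is the twisted shift, which does not depend on $q$. The operator $H_\kappa$ is $H$ with the hopping terms on one bond multiplied by $\kappa^{\pm1}$. At $\kappa=1$ these are $U$ and $H$.

### 2.2 Boost operator

Put $B=-\gamma\sum_{j=1}^L j\,e_{j,j+1}$.

**Lemma 2.1.** *Let $\kappa=1$. Over $\mathbb Z[q^{\pm1},(1-q^2)^{-1}]$ one has $[B,\mathbf T_i]\equiv i\,\mathbf T_i \pmod L$.*

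*Proof.* Differentiating (2.1) at $y=1$ gives Sutherland's relation [16],
$$
\gamma\,[e_{j,j+1},R_{0,j+1}R_{0j}]=\dot R_{0,j+1}R_{0j}-R_{0,j+1}\dot R_{0j}.
$$
Let $\mathbf T^{(j)}$ be $\mathbf T$ with $R_{0j}$ replaced by $\dot R_{0j}$. Then $\gamma[e_{j,j+1},\mathbf T]=\mathbf T^{(j+1)}-\mathbf T^{(j)}$. By cyclicity of the trace this also holds for $j=L$, with $\mathbf T^{(L+1)}=\mathbf T^{(1)}$. Summation by parts gives $[B,\mathbf T]=\dot{\mathbf T}-L\,\mathbf T^{(1)}$. ∎

### 2.3 Bethe equations and Q-operators

Write $f_n(y)=(q^n-y)/(1-q^ny)$, so that $f_n(y)f_n(1/y)=1$. The Bethe equations are
$$
G_j:=\kappa\,f_1(y_j)^L\prod_{k\ne j}f_2(y_k/y_j)=1,\qquad j=1,\dots,M. \tag{2.4}
$$
For a solution, put $Q(x)=\prod_j(1-qx/y_j)=\sum_iQ_ix^i$ and define $T(x)$ by the Baxter equation
$$
T(x)Q(x)=q^M(1-q^2x)^L\,Q(q^{-2}x)+\kappa\,q^{L-M}(1-x)^L\,Q(q^2x). \tag{2.5}
$$
We use the following known result.

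**Proposition 2.2** ([17, 18]). *Work over a field of characteristic zero, with $\kappa\neq0$ and $q$ transcendental. Let non-zero $y_1,\dots,y_M$ solve (2.4), with $y_j\ne q^{\pm1}$ and $y_j/y_k\notin\{1,q^{\pm2}\}$ for $j\ne k$. If $\det(\partial G_j/\partial y_k)\neq0$, then $\mathbf T(x)$ has a non-zero eigenvector in $V_M$ with eigenvalue $T(x)$.*

The algebraic Bethe Ansatz [17] supplies the vector. By Korepin's formula [18], its pairing with the dual Bethe vector is a non-zero multiple of the Jacobian, so it does not vanish.

We also need $Q$ as an operator with integral coefficients. Put $\Lambda=\mathbb Z[\kappa^{\pm1}]((q))$.

**Lemma 2.3.** *There are operators $\mathbf Q_0=1,\mathbf Q_1,\dots,\mathbf Q_M$ on $V_M(\Lambda)$ which are polynomials in the $\mathbf T_i$ over $\Lambda$, and which act as $Q_0,\dots,Q_M$ on every eigenvector given by Proposition 2.2 over $F((q))$.*

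*Proof.* Take the coefficient of $x^i$ in (2.5), with $i\geq1$, and use (2.2). It expresses
$$
q^{M-2i}(1-q^{2i})(1-\kappa q^{L-2M+2i})\,Q_i
$$
polynomially through $Q_0,\dots,Q_{i-1}$ and $T_1,\dots,T_i$. The prefactor is a unit of $\Lambda$. We define $\mathbf Q_i$ by the same recursion. ∎

## 3 Labelling solutions at generic twist

Here $\kappa$ is an indeterminate. Apart from the twist, the centre equations, their count and the lifting argument are those of [14]; see also [19]. We give the proofs in the form needed later.

### 3.1 String centre equations

A *content* is a sequence $m=(m_s)_{s\ge1}$ of non-negative integers with $\sum_s s\,m_s=M$. It describes $N=\sum_s m_s$ strings $\alpha$ of lengths $s_\alpha$. Put
$$
P_s=L-2\sum_t\min(s,t)\,m_t\ \ge\ L-2M>0,
$$
$$
n_{\alpha\beta}=2\min(s_\alpha,s_\beta)-\delta_{s_\alpha s_\beta},\qquad A_{\alpha\beta}=\delta_{\alpha\beta}(P_{s_\alpha}+m_{s_\alpha})+n_{\alpha\beta}.
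$$
Every row of $A$ sums to $L$. The string centre equations for $z_\alpha\in F^\times$ are
$$
\prod_\beta z_\beta^{A_{\alpha\beta}}=(-1)^{L+m_{s_\alpha}-1}\kappa^{-s_\alpha}. \tag{3.1}
$$
A *label* is a content together with a solution of (3.1) in which strings of equal length have distinct centres. Labels are taken up to permutations of strings of equal length.

**Lemma 3.1.** *Let $s_1<\dots<s_r$ be the lengths occurring in $m$.*

*(i) $\det A=L\prod_{k<r}P_{s_k}\prod_{k\le r}(P_{s_k}+m_{s_k})^{m_{s_k}-1}$.*

*(ii) The number of labels of content $m$ is*
$$
\frac{L}{L-2M}\prod_s\binom{P_s+m_s-1}{m_s}, \tag{3.2}
$$
*and the total number of labels is $\binom LM$.*

*(iii) The centres of a label are units of $\mathcal I$, pairwise distinct, and different from $1$.*

*Proof.* (i) A vector with zero sum, supported on the strings of length $s$, is an eigenvector of $A$ with eigenvalue $P_s+m_s$. On vectors that depend only on the length, $A$ acts by the $r\times r$ matrix
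$$
A'_{st}=\delta_{st}P_s+2\min(s,t)\,m_t .
$$
Apply $A'$ to the vector whose $i$-th component is $1$ for $i\ge k$ and $0$ otherwise. The $i$-th component of the result is $L-2\sum_{j<k}s_jm_{s_j}$ for $i\ge k$, and $2s_i\sum_{j\ge k}m_{s_j}$ for $i<k$. Take these vectors as columns, and subtract from each row the preceding one. We get a triangular matrix with diagonal $L,P_{s_1},\dots,P_{s_{r-1}}$.

(ii) For two strings of length $s$, (3.1) gives $(z_\alpha/z_\beta)^{P_s+m_s}=1$. The ratios of the centres of length $s$ to the first one can therefore be chosen in $(P_s+m_s-1)!/P_s!$ ways. For every choice of all ratios, the $r$ first centres satisfy a monomial system with matrix $A'$, which has $\det A'$ solutions. Dividing by $\prod m_s!$ and using $P_{s_r}=L-2M$ gives (3.2).

Bethe's identity ([1]; see [14, §1.1]) for a chain of length $L-1\ge 2M$ reads
$$
\sum_m\prod_s\binom{P_s-1+m_s}{m_s}=\binom{L-1}{M}-\binom{L-1}{M-1}.
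$$
The right-hand side equals $\frac{L-2M}L\binom LM$, which gives the total.

(iii) By (3.1), $z_\alpha^{\det A}$ is a power of $\kappa$ up to sign, so $z_\alpha$ is a unit. Extend the order of vanishing at $\kappa=0$ to a valuation of $F$. Let $-\lambda_s$ be its value on the centres of length $s$. Then $\sum_tA'_{st}\lambda_t=s$. For real $u\ge0$ put
$$
P(u)=L-2\sum_t\min(u,t)\,m_t,\qquad g(u)=u-2\sum_t\min(u,t)\,m_t\lambda_t .
$$
Thus $g(s)=\lambda_sP(s)$ for each occurring length $s$.

The function $g'P-gP'$ is constant between these lengths. Its jump at $s$ is $2m_s(\lambda_sP(s)-g(s))=0$, and for large $u$ it equals $L-2M>0$. Hence $g/P$ increases strictly from $0$, and $0<\lambda_{s_1}<\dots<\lambda_{s_r}$. Centres of different lengths therefore have different, non-zero valuations. ∎

> **Example.** Take $L=5$ and $M=2$. Two strings of length one have $A=\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$, and one string of length two has $A=(5)$. Each content has five labels, which are obtained from one another by multiplying all centres by a fifth root of unity.

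### 3.2 Completeness

**Proposition 3.2.** *Each label gives a solution of (2.4) of the form*
$$
y_{\alpha,i}=q^{s_\alpha+1-2i}z_{\alpha,i},\qquad z_{\alpha,i}\in z_\alpha+qF[[q]],\qquad 1\le i\le s_\alpha, \tag{3.3}
$$
*with $z_{\alpha,i}-z_{\alpha,i+1}=O(q^3)$. The corresponding eigenvectors form a basis of $V_M(F((q)))$.*

*Proof.* We first extract the powers of $q$ from (2.4). Let $v_1,\dots,v_M$ be the exponents $s_\alpha+1-2i$. For generic $z$, the order in $q$ of $f_n(q^vz)$ is $[v]_n:=\frac12(|v+n|-|v-n|)$. Define
$$
w(v)=L[v]_1-\sum_k[v-v_k]_2=\tfrac12\big(\Pi(v+1)-\Pi(v-1)\big),
$$
$$
\Pi(u)=L|u|-\sum_k\big(|u-v_k+1|+|u-v_k-1|\big).
$$
The function $\Pi$ is even, and it increases for $u\ge0$ because $L>2M$.

Put $\delta_{\alpha,i}=z_{\alpha,i}-z_{\alpha,i+1}$ for $0<i<s_\alpha$, and $\delta_{\alpha,0}=\delta_{\alpha,s_\alpha}=1$. By Lemma 3.1(iii), the only factors of (2.4) whose leading coefficients vanish or diverge at the given centres are those between neighbours in one string. Therefore
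$$
G_{\alpha,i}=q^{w(s_\alpha+1-2i)}\,u_{\alpha,i}\,\frac{\delta_{\alpha,i-1}}{\delta_{\alpha,i}},
$$
where $u_{\alpha,i}$ is a rational function that is regular and non-zero at $q=0$, $z_{\beta,l}=z_\beta$.

Multiply the first $i$ equations of a string of length $s$. The Bethe equations become
$$
\delta_{\alpha,i}=q^{d_{\alpha,i}}u_{\alpha,1}\cdots u_{\alpha,i}\quad(0<i<s),\qquad u_{\alpha,1}\cdots u_{\alpha,s}=1, \tag{3.4}
$$
where $d_{\alpha,i}=\frac12(\Pi(s)-\Pi(s-2i))$. For $0<i<s$ we have
$$
d_{\alpha,i}\ge\tfrac12\big(\Pi(s)-\Pi(s-2)\big)=w(s-1)\ge L-2(M-1)\ge3,
$$
because one of the $v_k$ equals $s-1$.

Next we evaluate the last product in (3.4) at $\delta=0$ and $q=0$. The factors internal to the string cancel in pairs. The remaining ones are computed from the telescoping identity
$$
\prod_{i=1}^sf_1(q^{s+1-2i}z)=f_s(z), \tag{3.5}
$$
whose right-hand side equals $-z$ at $q=0$.

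The interaction of $\alpha$ with $\beta$ is $\prod_vf_1(q^vz_\beta/z_\alpha)$. Here $v$ runs over the weights of the tensor product of the $\mathfrak{sl}_2$-modules of dimensions $2$, $s_\alpha$ and $s_\beta$. This product has $n_{\alpha\beta}$ irreducible summands, and (3.5) applies to each. The result is
$$
\kappa^{s_\alpha}(-z_\alpha)^L\prod_{\beta\ne\alpha}(-z_\beta/z_\alpha)^{n_{\alpha\beta}},
$$
and setting it equal to $1$ gives (3.1).

At $q=0$, the Jacobian of (3.4) in the variables $\delta_{\alpha,i}$ and $\log z_{\alpha,1}$ is block triangular, with diagonal blocks $1$ and $A$. Hensel's lemma gives a simple solution of the form (3.3). Its deviations $\delta_{\alpha,i}$ are non-zero by (3.4). It is thus a simple solution of (2.4), and it satisfies all hypotheses of Proposition 2.2.

Finally, the leading terms of the roots determine the label. To find the centres of length $s$, take the multiset of leading coefficients of the roots of order $s-1$, and remove that of the roots of order $s+1$. Different labels thus give different polynomials $Q$. By Lemma 2.3 the eigenvectors are linearly independent, and by Lemma 3.1(ii) there are $\binom LM$ of them. ∎

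## 4 Specialisation to characteristic $p$

From now on $L=p$ is an odd prime, and $r_M=\frac1p\binom pM$.

Every factor in Lemma 3.1(i) other than $L$ lies strictly between $0$ and $p$. Hence $p$ divides $\det A$ exactly once. The solutions of $\prod_\beta z_\beta^{A_{\alpha\beta}}=1$ in characteristic zero form a group of order $\det A$. Since the rows of $A$ sum to $p$, the $p$-primary part of this group is
$$
\{(\omega,\dots,\omega):\ \omega^p=1\}. \tag{4.1}
$$

The coefficients of the series (3.3) may have poles at $\kappa=1$, where centres can collide. We therefore specialise a determinant rather than the solutions.

**Proposition 4.1.** *At $\kappa=1$, the operators $\mathbf T_i$ have at least $r_M$ distinct joint eigenvalues on $V_M(K)$.*

*Proof.* Choose a ring homomorphism $\mathcal I\to\overline{\mathbb F}_p$ with $\kappa\mapsto1$, and denote it by a bar. Suppose two labels of the same content have the same reduction. After reordering, their ratio consists of roots of unity that reduce to $1$, so it belongs to (4.1). There are therefore at least $r_M$ distinct reduced labels. We shall find a different joint eigenvalue for each.

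For a content $m$, let $\nu_m(i)$ be the sum of the $i$ smallest orders of the numbers $q/y_j$. This is a convex function on $\{0,\dots,M\}$. Its *vertices* are $0$, $M$ and the points where the slope changes. For a label $z$ of content $m$,
$$
Q_i(z)=q^{\nu_m(i)}\big(c_i(z)+O(q)\big),\qquad c_i(z)\in\mathcal I .
$$
At a vertex, $c_i(z)$ is a product of inverse centres up to sign, so it is a unit.

Fix $m$, introduce indeterminates $t_0,\dots,t_M$, and consider
$$
\mathcal D=\det\Big(\sum_it_i\,q^{-\nu_m(i)}\mathbf Q_i\Big)=\prod_z\Big(\sum_it_i\,q^{-\nu_m(i)}Q_i(z)\Big)\in\Lambda[t].
$$
By Proposition 3.2 the product runs over the labels of all contents.

Let $z$ have content $m'$. The function $\nu_{m'}-\nu_m$ is concave between consecutive vertices of $\nu_{m'}$, so it attains its minimum at one of them. The lowest coefficient in $q$ of the factor indexed by $z$ is therefore a linear form $\ell_z$ over $\mathcal I$ with at least one unit coefficient. In particular $\bar\ell_z\ne0$. It follows that the specialised determinant $\bar{\mathcal D}\in\mathbb F_p((q))[t]$ has lowest coefficient $\prod_z\bar\ell_z$.

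On the other hand, $\bar{\mathcal D}$ factorises over the valued field $K$ into linear forms given by the joint eigenvalues of the specialised $\mathbf Q_i$. Rescale each form so that the smallest valuation of its coefficients is zero. By Gauss's lemma and unique factorisation, the reductions of these forms are the $\bar\ell_z$, up to scalars.

If $z$ has content $m$, then $\ell_z=\sum_ic_i(z)t_i$ and $c_0(z)=1$. Since $\mathbf Q_0=1$, there is a joint eigenvalue over $K$ with
$$
Q_i=q^{\nu_m(i)}\big(\overline{c_i(z)}+o(1)\big),\qquad i=0,\dots,M,
$$
where $o(1)$ denotes an element of positive valuation.

The Newton polygon of $\sum Q_ix^i$ and its edge polynomials are thus those of $\prod_{\alpha,i}(1-q^{2i-s_\alpha}x/\bar z_\alpha)$. They determine the leading terms of the roots. As at the end of the proof of Proposition 3.2, these determine $m$ and $\bar z$. Different reduced labels therefore give different joint eigenvalues of the $\mathbf Q_i$, and hence of the $\mathbf T_i$. ∎

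## 5 Non-degeneracy

In this section $\kappa=1$.

### 5.1 Structure of the Bethe algebra

The ring $W$ is a complete discrete valuation ring of characteristic zero, with maximal ideal $pW$ and residue field $K$. Choose a lift of $q\in K$ to $W$, and denote it again by $q$. Both $q$ and $1-q^2$ are units. Put
$$
\mathcal O=W[U]/(U^p-1),\qquad \bar{\mathcal O}=\mathcal O/p=K[\varepsilon]/(\varepsilon^p),\qquad \varepsilon=U-1 .
$$
These are local rings. The shift acts freely on the configurations with $0<M<p$, so $V_M(W)$ is a free $\mathcal O$-module of rank $r_M$.

The *Bethe algebra* $\mathcal B_M$ is the $W$-algebra of operators on $V_M(W)$ generated by the $\mathbf T_i$. By (2.3) it contains $U$ and $H$.

**Proposition 5.1.** *The module $V_M(W)$ is a direct sum of $r_M$ free $\mathcal O$-modules of rank one, and $\mathcal B_M=\mathcal O^{r_M}$ acts on them diagonally.*

*Proof.* The algebra $\mathcal B_M$ is commutative and finite over the complete local ring $W$, so it is a product of local rings. Distinct joint eigenvalues on $V_M(K)$ give distinct maximal ideals. By Proposition 4.1 there are at least $r_M$ factors.

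Their idempotents split $V_M(W)$ into non-zero direct summands, which are free because $\mathcal O$ is local. The ranks add up to $r_M$, so there are exactly $r_M$ summands, each of rank one. Each factor of $\mathcal B_M$ contains $\mathcal O$ and acts $\mathcal O$-linearly on its summand, so it equals $\mathcal O$. ∎

Let $a$ run over the summands for all $1\le M<p/2$. On the summand $a$, the operators $H$ and $\mathbf T_i$ act by elements $E_a(U)$ and $T_{a,i}(U)$ of $\mathcal O$. For a $p$-th root of unity $\zeta$, the energies in the sector $U=\zeta$ with $1\le M<p/2$ are the numbers $E_a(\zeta)$.

Let $\tau_{a,i}\in K$ be the residue of $T_{a,i}$. For fixed $M$, the tuple $(\tau_{a,i})_i$ determines a maximal ideal of $\mathcal B_M$, and hence determines $a$.

### 5.2 Energy determines the transfer matrix

The algebra $\mathcal B_M/p=\bar{\mathcal O}^{r_M}$ acts faithfully on $V_M(K)$. By Lemma 2.1, the commutator with $B$ preserves it. A derivation of a commutative ring kills idempotents, so we obtain a $K$-linear derivation $D_a$ of $\bar{\mathcal O}$ for each $a$. Lemma 2.1 and (2.3) give
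$$
D_aT_{a,i}=i\,T_{a,i},\qquad D_aU=-\gamma\,E_a\,U\qquad\text{in }\bar{\mathcal O}. \tag{5.1}
$$
The second formula shows that $D_a$ is determined by the energy.

> **Example.** For $M=1$ there is one summand, and $E=U+U^{-1}-q-q^{-1}$. The derivation is $-\gamma(U-q)(U-q^{-1})\,\partial_U$. It equals $y\,\partial_y$ in the rapidity variable $y=(U-q)/(1-qU)$.

**Proposition 5.2.** *Let $\zeta$ be a primitive $p$-th root of unity. If $E_a(\zeta)=E_b(\zeta)$, then $a=b$.*

*Proof.* The polynomial $\Phi=1+U+\dots+U^{p-1}$ is Eisenstein over $W$ in the variable $\varepsilon$. It is thus the minimal polynomial of $\zeta$, and it divides $E_a-E_b$. Since $\Phi\equiv\varepsilon^{p-1}\pmod p$, we get
$$
E_a\equiv E_b\pmod{\varepsilon^{p-1}}\qquad\text{in }\bar{\mathcal O}.
$$
By (5.1), the derivation $D_a-D_b$ takes values in $\varepsilon^{p-1}\bar{\mathcal O}$.

A derivation maps $\varepsilon^k\bar{\mathcal O}$ into $\varepsilon^{k-1}\bar{\mathcal O}$. The identity
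$$
D_a^{n+1}U-D_b^{n+1}U=D_a(D_a^nU-D_b^nU)+(D_a-D_b)D_b^nU
$$
therefore gives, by induction,
$$
D_a^nU\equiv D_b^nU\pmod{\varepsilon^{p-n}},\qquad 0\le n\le p-1 .
$$
By (2.3) and (5.1), $(1-q^2)^pD_a^nU=\sum_ii^nT_{a,i}$. Setting $\varepsilon=0$, we obtain
$$
\sum_{i=0}^pi^n(\tau_{a,i}-\tau_{b,i})=0,\qquad 0\le n\le p-1,
$$
with the convention $0^0=1$.

The Vandermonde matrix of the $p$ elements of $\mathbb F_p$ is invertible. Hence $\tau_{a,i}=\tau_{b,i}$ for $0<i<p$, and $\tau_{a,0}+\tau_{a,p}=\tau_{b,0}+\tau_{b,p}$. By (2.2), the last sum equals $(1-q^p)(q^M+q^{p-M})$. As $q$ is transcendental over $\mathbb F_p$ and $M<p/2$, the summands $a$ and $b$ have the same $M$. Then (2.2) shows that the two remaining residues also agree, so $a=b$. ∎

**Theorem 5.3.** *Let $L$ be an odd prime, let $\zeta\ne1$ satisfy $\zeta^L=1$, and put $n=(2^{L-1}-1)/L$. There is a set of at most $n(n-1)$ algebraic numbers with the following property. For every $\Delta\in\mathbb C$ outside this set, $H$ has simple spectrum on the space of states with $U=\zeta$ and positive magnetisation.*

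*Proof.* This space has dimension $\sum_{1\le M<L/2}r_M=n$ and is defined over $\mathbb Q(\zeta)$. The restriction of $H$ to it is affine in $\Delta$. The discriminant of its characteristic polynomial is therefore an element of $\mathbb Q(\zeta)[\Delta]$ of degree at most $n(n-1)$.

Embed $\mathbb Q(\zeta)$ in an algebraic closure of the fraction field of $W$. By Proposition 5.2, the discriminant does not vanish at $\Delta=(q+q^{-1})/2\in W$. It is thus a non-zero polynomial, and its roots form the required set. ∎

Since $L$ is odd, the magnetisation is never zero. Each level of the sector $U=\zeta$ therefore consists of exactly two states, exchanged by spin reversal.

## 6 Counting the levels

Theorem 5.3 compares states of equal momentum. For different momenta we use the first two orders in $q$. Let $\mathbf N$ be the operator that counts the bonds $\downarrow\uparrow$, so that
$$
-\gamma H_\kappa=\mathbf N+q\,\mathbf h+O(q^2),
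$$
where $\mathbf h$ has entries in $\mathbb Z[\kappa^{\pm1}]$. Fix a homomorphism $\mathcal I\to\overline{\mathbb Q}$ which is the identity on algebraic integers and sends $\kappa$ to $1$.

**Lemma 6.1.** *Let $L\ge3$ be arbitrary and $1\le M<L/2$. The joint eigenvalues of $U_\kappa$ and $-\gamma H_\kappa$ on $V_M$, counted with multiplicity, are indexed by the labels and equal*
$$
\prod_\alpha(-z_\alpha)^{-1}\qquad\text{and}\qquad N+q\sum_{s_\alpha=1}(z_\alpha+z_\alpha^{-1})+o(q). \tag{6.1}
$$
*This holds for generic $\kappa$, and also for $\kappa=1$ with the centres specialised.*

*Proof.* For generic $\kappa$, (2.3) and (2.5) give the eigenvalues $\prod_jf_1(y_j)^{-1}$ and $\sum_j(y\,\partial_y\log f_1)(y_j)$. The centres differ from $1$ and the deviations are $O(q^3)$, so we may use (3.5). Since $z\,\partial_z\log f_s(z)=1+q^s(z+z^{-1})+O(q^{2s})$, we obtain (6.1).

Let $\mathbf h'$ be the block-diagonal part of $\mathbf h$ with respect to $\mathbf N$. By degenerate perturbation theory [20, §II.2], the three quantities displayed in (6.1) are the joint eigenvalues of the commuting matrices $U_\kappa$, $\mathbf N$ and $\mathbf h'$. This is a factorisation of $\det(t_0+t_1U_\kappa+t_2\mathbf N+t_3\mathbf h')$ into linear forms over $\mathcal I$. It specialises to $\kappa=1$, where perturbation theory applies again. ∎

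There are $2\binom L{2N}$ configurations with $\mathbf N=N$. For odd $L$, half of them have $M<L/2$. Lemma 6.1 therefore implies that, for every odd $L\geq3$ and $N\ge1$,
$$
\text{the number of labels with $N$ strings, over all $M<L/2$, is }\binom L{2N}. \tag{6.2}
$$

**Theorem 6.2.** *Let $L\ge5$ be prime, let $\Delta$ be transcendental, and put $\varphi=(1+\sqrt5)/2$. The eigenvalues of $H$ whose multiplicity differs from four have total multiplicity at most $3\cdot2^L/L+2\varphi^L$. In particular, $H$ has $2^{L-2}(1+O(1/L))$ distinct eigenvalues.*

*Proof.* Since $\Delta$ is transcendental, we may regard the eigenvalues as Puiseux series in $q$. By spin reversal it suffices to consider $M<L/2$.

At $\kappa=1$ the centres are roots of unity. By (4.1) they have the form $z_\alpha=\omega z'_\alpha$, where $\omega^p=1$ and the $z'_\alpha$ have order prime to $p$. The eigenvalue of $U$ is a $p$-th root of unity, so by (6.1) it equals $\omega^{-N}$. The coefficient of $q$ in (6.1) is
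$$
\omega S+\omega^{-1}S^*,\qquad S=\sum_{s_\alpha=1}z'_\alpha,
$$
where $S^*$ is the complex conjugate of $S$.

Call a label *good* if $\omega\ne1$ and $S\ne0$. Any $p-1\geq4$ distinct $p$-th roots of unity are linearly independent over the field generated by the roots of unity of order prime to $p$. So if another label has the same energy as a good one, it has the same $N$, and its root of unity is $\omega^{\pm1}$. The level therefore occurs only in the two sectors $U=\omega^{\mp N}$, which are exchanged by reflection. By Theorem 5.3 and spin reversal, its multiplicity is exactly four.

It remains to count the other states with $M<L/2$.

*Zero momentum.* Apart from the state with $M=0$, there are $(2^{L-1}-1)/L$ such states.

*Labels with $m_1\ge1$ and $S=0$.* These have $m_1\ge2$. In the count of Lemma 3.1(ii), the last ratio of centres of length one takes $P_1+1=L-2N+1$ values, and at most one of them gives $S=0$. By (6.2), the number of such labels is at most
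$$
\sum_N\frac1{L-2N+1}\binom L{2N}=\frac1{L+1}\sum_{2N<L}\binom{L+1}{2N}\le\frac{2^L}{L+1}.
$$

*Labels with $m_1=0$.* Shorten every string by one and the chain by $2N$ sites. This preserves $L-2M$ and the vacancy number of each string, so it multiplies (3.2) by $(L-2N)/L$. By (6.2), these labels and the state with $M=0$ together number at most
$$
\sum_{N\ge0}\frac{L}{L-2N}\binom{L-2N}{2N}\le\sum_{j\le L/2}\frac L{L-j}\binom{L-j}{j}=\varphi^L-\varphi^{-L},
$$
where the first sum runs over $4N\le L$ and the last equality is the standard formula for Lucas numbers.

Adding the three contributions and doubling gives the bound. ∎

## 7 Summary and applications

### 7.1 Conserved charges

For odd prime $L$ and all but finitely many $\Delta$, the energy and the sign of the magnetisation distinguish all states in a sector of non-zero momentum. Consequently, every operator commuting with $H$, $U$ and this sign is a polynomial in $H$ on each such sector of fixed sign. This applies to the transfer matrix, to all higher charges, and to the magnetisation itself.

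### 7.2 The XYZ chain and non-integrable deformations

**Corollary 7.1.** *Let $L$ be an odd prime. Consider a family of Hamiltonians which depends polynomially on its couplings, commutes with $U$ and with $\prod_j\sigma^z_j$, and contains (1.1) for all $\Delta$ up to an additive constant. Outside a proper algebraic subset of the couplings, the spectrum is simple in each joint eigenspace of $U$ and $\prod_j\sigma_j^z$ with $U\ne1$.*

*Proof.* Exactly one of $M$ and $L-M$ has a given parity. For the XXZ chain, spin reversal therefore identifies the spectrum in such an eigenspace with the spectrum in Theorem 5.3. So the discriminant is a non-zero polynomial in the couplings. ∎

This covers the periodic XYZ chain and the XXZ chain with next-nearest-neighbour interactions.

### 7.3 Remaining cases

Three cases are not settled here.

- **Zero momentum.** Proposition 5.2 needs $\zeta\neq1$. At zero momentum, reflection doublets of the kind described in [3] are expected, and we do not know whether they are the only permanent degeneracies.
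- **Composite length.** Primality is used in (4.1) and throughout Section 5.
- **A prescribed algebraic anisotropy.** We do not identify the exceptional set in Theorem 5.3. It contains $\Delta=0$ for $L\ge11$, and we have not decided whether the isotropic chain has degeneracies at non-zero momentum beyond its $SU(2)$ multiplets.
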